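\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,booktabs,float,hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Not}[Th]{Notation}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathbb{M}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\To}[1]{\xrightarrow{\,#1\,}}

\title{A short computation of the cohomology of $\mathbb{R}$-motivic $\mathcal{A}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Emming's computation of the cohomology of $\mathbb{R}$-motivic $\A(2)$. It yields all differentials in the $\rho$-Bockstein spectral sequence, the collapse at $E_{11}$, and the multiplicative generators. Two localizations govern $d_2$ and $d_3$. The longer differentials are then forced all at once, so no page after $E_4$ is computed and no charts are needed. One of the $56$ generators in the original list turns out to be redundant.
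\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the tri-graded ring $\Ext=\Ext_{\A(2)}(\M,\M)$. Here $\M=\F[\rho,\tau]$, and $\A(2)$ is the quotient of the $\mathbb{R}$-motivic dual Steenrod algebra corresponding to $\mathrm{Sq}^1$, $\mathrm{Sq}^2$ and $\mathrm{Sq}^4$. This ring would be the Adams $E_2$-page of an $\mathbb{R}$-motivic modular forms spectrum. Emming \cite{Em} computed it with the $\rho$-Bockstein spectral sequence
\[E_1=E[\rho]\implies\Ext,\]
where $E$ is the cohomology of $\mathbb{C}$-motivic $\A(2)$, known from Isaksen's work \cite{Isa09}. Starting from the same input, we prove his result in the following form.

\begin{Th}\label{main}\leavevmode
\begin{enumerate}
\item Tables \ref{short}--\ref{surv} list a basis of $E$ consisting of pairs $x\to y$ and of survivors. Every pair is a non-zero differential $d_r(x)=\rho^ry$, where $r-1$ is the stem of $y$ minus the stem of $x$, and every survivor is a permanent cycle. Thus $\Ext$ is the direct sum of one $\F[\rho]/\rho^r$ for each pair and one $\F[\rho]$ for each survivor.
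\item The lengths $r$ that occur are $1,\dots,8$ and $10$. In particular $E_{11}=E_\infty$.
\item The ring $\Ext$ is minimally generated by $\rho$ and lifts of the $54$ classes in Table \ref{gens}.
\end{enumerate}
\end{Th}

Part (1) recovers the table of differentials in \cite[Section 5]{Em}, see Remark \ref{compare}. The list of $56$ generators in that section consists of our $55$ and the class $\tau^4d^2$, which is the product $\tau^4P\cdot g$. We do not revisit the selected hidden extensions or the hypothetical Adams spectral sequence of \cite[Sections 6 and 7]{Em}.

Before \cite{Em}, the same spectral sequence was used by Hill \cite{Hill} for $\A(1)$, and by Dugger--Isaksen \cite{DI} and Belmont--Isaksen \cite{BI} for the whole Steenrod algebra in a range. A classical relative of the problem is the Davis--Mahowald computation for stunted projective spaces \cite{DM}, which we do not use.

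\subsection{The \texorpdfstring{$\rho$}{rho}-Bockstein spectral sequence}
The proof in \cite{Em} determines the indecomposables of each page up to $E_{11}$. It settles their differentials in about forty lemmas, with the help of a separate collection of charts. We replace this by three steps.
\begin{itemize}
\item A formal variable $t$ turns the presentation of $E$ into a monomial basis, on which $d_1$ is $h_0\,\partial/\partial\tau$.
\item After inverting $h_1$, or after inverting $\tau^8g$, the first differential is $d_3$. In each case it is a derivation determined by one value. Together with three differentials in low stems, this gives $E_4$.
\item We then find the permanent cycles \emph{before} finding any longer differential. Permanent cycles form a ring, so this is a finite check. Once we know which classes are sources and which are targets, their stems force the matching.
\end{itemize}
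The last step replaces the individual arguments for the $47$ differentials of length at least $4$ in \cite{Em}.

Several ingredients are borrowed. The $\rho$-localization is due to \cite[Section 4]{DI}, and was adapted to $\A(2)$ in \cite{Em}. Its use to force differentials is \cite[Strategy 5.3]{BI}. Inverting $h_1$ in this spectral sequence goes back to Guillou--Isaksen \cite{GI}. The inequality $s\le f+2\kappa$ below is non-negativity of the Chow degree of \cite{Isa19}. Lemma \ref{seeds}, the argument that $\tau^6a$ survives, and the use of $\tau^6a\cdot\tau^6d$ in Proposition \ref{cycles} follow \cite{Em}. No result of \cite{Em} is assumed.

\subsection{Outline}
Section \ref{sec:notation} describes $E$. Section \ref{sec:bss} contains the formal properties of the spectral sequence and the $\rho$-localization. Section \ref{sec:diff} begins with the tables and then proves Theorem \ref{main}.

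\section{Notation}\label{sec:notation}

By Voevodsky's description of the dual Steenrod algebra (see \cite{DI}),
\[\A(2)=\M[\tau_0,\tau_1,\tau_2,\xi_1,\xi_2]\big/\big(\xi_1^4,\ \xi_2^2,\ \tau_2^2,\ \tau_i^2+(\tau+\rho\tau_0)\xi_{i+1}+\rho\tau_{i+1}\ (i=0,1)\big),\]
with Milnor's coproduct, $\eta_R(\rho)=\rho$ and $\eta_R(\tau)=\tau+\rho\tau_0$. Setting $\rho=0$ gives the $\mathbb{C}$-motivic version, whose cohomology is $E$.

\begin{Not}[Gradings]
A class of stem $s$, filtration $f$ and weight $w$ has \emph{coweight} $\kappa=s-w$, \emph{height} $\theta=s-2f$ and \emph{bidegree} $[f,\kappa]$. Its \emph{degree} is the full tridegree, which is determined by the bidegree and the height. All classes are homogeneous.
\end{Not}

Table \ref{Egens} lists the generators of $E$. The names are those of \cite{Isa18}, with the abbreviations
\[\gamma=\Delta h_1,\qquad \delta=\Delta c+\tau ag,\qquad \delta'=\Delta u+\tau ng.\]

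\begin{table}[H]\small
\caption{Generators of $E$}\label{Egens}
$\begin{array}{c|*{16}{c}}
&\tau&h_0&h_1&h_2&c&P&u&a&d&n&e&g&\gamma&\delta&\delta'&\Delta^2\\\hline
s&0&0&1&3&8&8&11&12&14&15&17&20&25&32&35&48\\
f&0&1&1&1&3&4&3&3&4&3&4&4&5&7&7&8\\
\kappa&1&0&0&1&3&4&4&6&6&7&7&8&12&15&16&24\\
\theta&0&-2&-1&1&2&0&5&6&6&9&9&12&15&18&21&32
\end{array}$
\end{table}

Let $I=(\tau,h_0,h_2,a,n)\subset E$. The formal substitutions
\[h_2=h_0t,\qquad n=at,\qquad d=Pt^2,\qquad e=Pt^3,\qquad g=Pt^4\]
assign a \emph{symbol} $\tau^jh_0^ia^mP^pt^k$ to each monomial in $\tau,h_0,h_2,a,n,P,d,e,g$. The symbols that occur are those with $k\le 4p+i+m$, where $k\neq1$ if $i=m=0$. These restrictions are understood whenever a symbol is written. The variable $t$ has bidegree $[0,1]$ and height $3$.

\begin{Th}[Isaksen {\cite[Theorem 4.13]{Isa09}}]\label{input}\leavevmode
\begin{enumerate}
\item Monomials in $I$ with the same symbol, $m\le3$, are equal. The ideal $I$ is free over $\F[\Delta^2]$ on the following classes:
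\begin{itemize}
\item the symbols with $m\le3$ and $(i,j,m)\ne(0,0,0)$ that satisfy two conditions: if $i,k\ge1$, then $i\le2$ and $m\le1$; if $i\ge1$ and $k\ge5$, then $j\le1$ or $(i,m,k)=(1,0,6)$;
\item $\tau^jP^p\{h_1,h_1^2,h_1^3,c,h_1c,\gamma,h_1\gamma,h_1^2\gamma,\delta,h_1\delta\}$ with $j\ge1$.
\end{itemize}
The other symbols in $I$ with $m\le3$ vanish, except for the $\tau^jP^p$-multiples of $h_0^3t=\tau h_1^3$ and $h_0a^2t=\tau h_1^2\gamma$.
\item The products $h_1\{h_0,h_2,a,n\}$, $h_0\{c,u,\gamma,\delta,\delta'\}$ and $\tau\{u,h_1^2c,cg\}$ vanish, and
\begin{gather*}
\tau h_1P^pt^k=h_0^2aP^{p-1}t^{k-1},\qquad \tau\gamma P^pt^k=a^3P^{p-1}t^{k-1}\qquad(k\ge2),\\
a\gamma=\tau^3eg,\quad n\gamma=\tau^3g^2,\quad \tau\delta g=\tau^2ag^2,\quad \tau\delta'=\tau^2ng,\quad \tau h_1^2\delta=\tau^2h_0dg.
\end{gather*}
\item $I$ is the $h_1$-power torsion of $E$. The quotient $E/I$ embeds in
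\[\F[h_1,P,v,b,\Delta]/(v^4+Pb^2+h_1^4\Delta)\]
by $c=h_1v$, $u=h_1b$, $d=v^2$, $e=vb$, $g=b^2$, $\gamma=h_1\Delta$, $\delta=c\Delta$, $\delta'=u\Delta$. It has the basis $h_1^iv^\alpha b^\beta P^q\Delta^\epsilon$, where $\alpha\le3$, and $i\ge1$ unless both $\alpha+\beta$ and $\epsilon$ are even. In particular $E[h_1^{-1}]=\F[h_1^{\pm1},P,c,u]$.
\end{enumerate}
\end{Th}

\begin{Rem}
This is Isaksen's presentation written in normal form. The basis is most easily compared with the May spectral sequence in \cite[Section 3]{Isa09}, where $v=h_0(1)$ and $b=b_{21}$. All relations on the May $E_4$-page are monomials or binomials, except for $d^2=Pg+h_1^4\Delta$. The last May differential sends $\Delta$ to $\tau^2h_2g=\tau^2h_0Pt^5$. It produces the bound $j\le1$, with the exception $(1,0,6)$ because $P^pt$ is not a symbol. Odd powers of $\Delta$ survive on the multiples of $h_0^2$, $h_0h_2$, $h_2^2$, which gives $m=2,3$, and on the multiples of $h_1$, $c$, $u$.
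\end{Rem}

We write $Q$ for the set of monomials in $\tau^4$ and $P$. Exponents range over the non-negative integers unless restricted. Outside $I$, the symbol $P^pt^k$ is read as a monomial of the form $P^qg^l\{1,d,e,de\}$.

\section{The \texorpdfstring{$\rho$}{rho}-Bockstein spectral sequence}\label{sec:bss}

Let $C$ be the cobar complex of $\A(2)$. It is a differential graded algebra with $H(C)=\Ext$ and $H(C/\rho)=E$. In each bidegree it is free of finite rank over $\F[\rho]$.

For $x,y\in E$ we write $x\To{r}y$ if there are cochains that reduce to representatives of $x$ and $y$ and satisfy $\partial\tilde x=\rho^r\tilde y$. If $x$ has bidegree $[f,\kappa]$, then $y$ has bidegree $[f+1,\kappa-1]$ and
\begin{equation}\label{height}
\theta(y)=\theta(x)+r-3.
\end{equation}
Let $Z_r$ be the span of all such $x$, and $B_r$ the span of all such $y$. Put $B_0=0$, $Z=Z_\infty=\bigcap Z_r$ and $B=\bigcup B_r$. Then $x$ determines $y$ modulo $B_{r-1}$, and $y\in B_{r-1}$ if and only if $x\in Z_{r+1}$. The $\rho$-free quotient of $E_r$ is $(Z_r/B_{r-1})[\rho]$, and $x\To{r}y$ says that $d_r(x)=\rho^ry$. We also call $y$ the value of $d_r$ on $x$. The relation $\To{r}$ obeys the Leibniz rule.

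We say that $x$ \emph{hits} $y$ if $x\To{r}y$ with $y\notin B_{r-1}$. Every non-zero class in $B$ is hit, and every class outside $Z$ hits something.

The complex $C$ is a direct sum of complexes $\F[\rho]$ and $\rho^r\colon\F[\rho]\to\F[\rho]$. Hence $Z\cong\Ext/\rho$ is the image of $\Ext\to E$, and $B_r$ is the image of the $\rho^r$-torsion, an ideal of $Z$. Moreover
\begin{equation}\label{count}
\dim E^{[f,\kappa]}=\operatorname{rank}_{\F[\rho]}\Ext^{[f,\kappa]}+\dim B^{[f,\kappa]}+\dim B^{[f+1,\kappa-1]},
\end{equation}
where the rank equals $\dim(Z/B)^{[f,\kappa]}$.

\begin{Lemma}\label{basis}
Let $R\le\infty$. Suppose that a basis of $E$ consists of the members of pairs $x\To{r}y$ with $r<R$, and of elements of $Z_R$. Then for every finite $r\le R$, the targets of length less than $r$ span $B_{r-1}$, and the basis elements other than the sources of length less than $r$ span $Z_r$.
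\end{Lemma}

\begin{proof}
Induct on $r$. In the given basis of $Z_r$, the map $d_r$ sends the sources of length $r$ to their targets, which are independent modulo $B_{r-1}$. It sends the other basis elements to zero.
\end{proof}

\begin{Prop}\label{local}
Let $L=\F[\tau^8,h_1,h_2,u,g]/(h_1h_2,\,h_2^3,\,h_2u,\,u^2+h_1^2g)$, graded as in Table \ref{Egens}. There is a ring map $L\to\Ext$ that induces $L[\rho^{\pm1}]\cong\Ext[\rho^{-1}]$.
\end{Prop}

\begin{proof}
After inverting $\rho$, the relations eliminate $\tau_1$ and $\tau_2$, and $\tau_2^2=0$ becomes $\tau_0^8=0$. With $\tau'=\eta_R(\tau)$, the Hopf algebroid is therefore the tensor product of
\[\big(\F[\rho^{\pm1},\tau],\ \F[\rho^{\pm1},\tau,\tau']/(\tau^8+\tau'^8)\big)\qquad\text{and}\qquad\F[\xi_1,\xi_2]/(\xi_1^4,\xi_2^2).\]
The cobar complex of the first factor is the Amitsur complex of the free extension $\F[\rho^{\pm1},\tau^8]\subset\F[\rho^{\pm1},\tau]$, so its cohomology is $\F[\rho^{\pm1},\tau^8]$. The second factor is classical $\A(1)$ with degrees doubled, and its cohomology is $L/\tau^8$ by \cite[Theorem 3.1.25]{Rav}. Both the invariant $\tau^8$ and the second factor exist before $\rho$ is inverted.
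\end{proof}

\begin{Cor}\label{cor}\leavevmode
\begin{enumerate}
\item $\dim(Z/B)^{[f,\kappa]}=\dim L^{[f,\kappa]}$. This is zero unless $4\mid\kappa$, or $(f\bmod4,\kappa\bmod8)$ is $(1,1)$ or $(2,2)$.
\item If a class of $\Ext$ is not $\rho$-power torsion but reduces into $B$, then $Z/B$ is non-zero in the same bidegree and a larger stem.
\item The generators of $L$ reduce to the classes of $E$ with the same names. These lie in $Z$, and $h_1^iu\notin B$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) is immediate. For (2), subtract a torsion class with the same reduction, divide by $\rho$, and repeat. This stops because $\Ext^{[f,\kappa]}$ is finitely generated over $\F[\rho]$. For (3), Table \ref{Egens} shows that $s\le f+2\kappa$ on $E$, with equality for $h_1,h_2,u,g$. By (2), non-zero monomials of $L$ in these four classes do not reduce into $B$. Finally, $E$ is one-dimensional in the degree of each generator.
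\end{proof}

\section{\texorpdfstring{$\rho$}{rho}-Bockstein differentials}\label{sec:diff}

We first display the answer. \emph{Every entry of Tables \ref{short}--\ref{surv} is to be multiplied by all powers of $\Delta^2$.} Until the proof is complete, the words source, target and survivor refer only to positions in these tables. The length of a pair is the number $r$ in \eqref{height}. The pairs of Table \ref{short} are called \emph{short}. All pairs and classes in Tables \ref{ladders}--\ref{surv}, including the survivors, are called \emph{long}.

\begin{table}[H]\small
\caption{Short pairs}\label{short}
$\begin{array}{rclll}
\toprule
&r&\text{source}&\text{target}&\text{conditions}\\\midrule
1&1&\tau^jh_0^ia^mP^pt^k&\tau^{j-1}h_0^{i+1}a^mP^pt^k&j\text{ odd},\ m\le3,\ \text{target non-zero}\\\midrule
2&2&Q\cdot\tau^2z&Q\cdot\tau h_1z&z=1,h_1,\tau h_1,\tau h_1^2,c,\tau c,\\
&&&&\phantom{z={}}\gamma,\tau\gamma,\tau h_1\gamma,\delta,\tau\delta,\tau h_1\delta\\
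3&2&\tau^{4i+2}g^p&\tau^{4i+1}h_1g^p&p=1,\text{ or }p\ge2\text{ and }i=0\\
4&2&\gamma P^pt^k&\tau h_0^2P^{p+1}t^{k+6}&\\
5&2&\tau^{4i+3}P^pt^k&\tau^{4i+2}h_1P^pt^k&k=5,\text{ or }k\ge7\text{ and }i=0\\\midrule
6&3&Q\cdot\tau^3h_2^2&Q\cdot\tau c&\\
7&3&Q\cdot\tau^3h_1c&Q\cdot Ph_2&\\
8&3&Q\cdot\tau^4\delta&Q\cdot\tau^4dg&\\
9&3&Q\cdot\tau^3n^2&Q\cdot\tau\delta&\\
10&3&\tau^{2i+5}P^pt^k&\tau^{2i+1}\gamma P^{p-1}t^{k-5}&k\ge7,\text{ or }k=5\text{ and }i\text{ even}\\
11&3&\tau^{2i+2}\gamma P^pt^k&\tau^{2i}a^2P^pt^{k+1}&k\ge2,\text{ or }k=0\text{ and }i\text{ odd}\\
12&3&\tau^{2i+1}a^2P^pt^k&\tau^{2i}aP^{p+1}t^{k+2}&k\ge3,\text{ or }k=2\text{ and }i\text{ even}\\
13&3&\tau^{2i+3}aP^pt^k&\tau^{2i+2}P^{p+1}t^{k+2}&k\ge5\\
14&3&\mu P&\mu h_1^3v&\beta\le1\\
15&3&\mu\Delta&\mu h_1^{-1}vb^2&\\
16&3&\mu P\Delta&\mu h_1^{-1}v^5&\\
\bottomrule
\end{array}$
\end{table}

In rows 14--16, $\mu=h_1^iv^\alpha b^\beta P^{2q}$ with $\alpha\le3$, and both members of the pair must lie in $E/I$. Each such pair is a monomial in $h_1,c,u,d,e,g,P^2$ times one of
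\begin{equation}\label{seven}
\begin{gathered}
P\to h_1^2c,\qquad h_1\gamma\to cg,\qquad \delta\to dg,\qquad \delta'\to eg,\\
Ph_1\gamma\to cd^2,\qquad P\delta\to d^3,\qquad P\delta'\to d^2e.
\end{gathered}
\end{equation}
We fix one such expression and read it in $E$.

\begin{Def}
A \emph{string} of type $\ell$ and coweight $\kappa$ is a sequence of classes of coweight $\kappa$ in filtrations $\ell+1,\ell+2,\dotsc$. Each type has four monomials $m_1,\dots,m_4$:
\[\begin{array}{llll}
0\colon\ h_1,h_1^2,h_1^3,P&\ 1\colon\ h_2^2,c,h_1c,Ph_2&\ 2\colon\ a,d,h_1d,h_0^2e&\ 3\colon\ e,h_1e,h_0^2g,Pn\\[2pt]
4\colon\ h_1g,a^2,ad,Pg&\ 5\colon\ an,ae,de,h_1de&\ 6\colon\ ag,dg,a^3,Pn^2.
\end{array}\]
The \emph{successor} of a string has the same type and coweight $\kappa+8$. It begins with $m_1,\dots,m_4$, $Pm_1,\dots,Pm_4$, each multiplied by the power of $\tau$ that gives this coweight. It continues with $P^2$ times the given string.
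\end{Def}

Every string in Tables \ref{ladders} and \ref{surv} stands for itself and all its iterated successors. In Table \ref{ladders}, each source stands above its target, and successors are paired term by term in the same way.

\begin{table}[H]\small
\caption{The eight pairs of strings}\label{ladders}
$\begin{array}{cc|lllllll}
\toprule
\ell&\kappa\\\midrule
0&4&\tau^4h_1&\tau^4h_1^2&\tau^4h_1^3\\
1&3&\tau h_2^2&c&h_1c\\\midrule
1&7&\tau^5h_2^2&\tau^4c&\tau^4h_1c&\tau^2Ph_2&\tau Ph_2^2\\
2&6&a&d&h_1d&h_1^2d&h_1^3d\\\midrule
2&8&\tau^2a&\tau^2d&\tau^2h_1d&\tau h_0^2e\\
3&7&e&h_1e&h_1^2e&h_1^3e\\\midrule
2&10&\tau^4a&\tau^4d&\tau^4h_1d&\tau^3h_0^2e&Pa\\
3&9&\tau^2e&\tau^2h_1e&\tau h_0^2g&cd&h_1cd\\\midrule
3&11&\tau^4e&\tau^4h_1e&\tau^3h_0^2g&Pn\\
4&10&\tau^2h_1g&\tau h_0h_2g&ce&h_1ce\\\midrule
3&13&\tau^6e&\tau^6h_1e&\tau^5h_0^2g&\tau^2Pn&\tau^2Pe&\tau^2Ph_1e&\tau Ph_0^2g\\
4&12&\tau^4h_1g&a^2&ad&d^2&h_1d^2&h_1^2d^2&h_1^3d^2\\\midrule
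4&14&\tau^6h_1g&\tau^2a^2&\tau^2ad&\tau^2Pg&\tau^2Ph_1g&\tau Ph_0h_2g\\
5&13&an&ae&de&h_1de&h_1^2de&h_1^3de\\\midrule
5&17&\tau^4an&\tau^4ae&\tau^4de&\tau^4h_1de&Pan&Pae\\
6&16&\tau^2ag&\tau^2dg&\tau^2h_1dg&\tau h_0^2eg&cde&h_1cde\\
\bottomrule
\end{array}$
\end{table}

\begin{table}[H]\small
\caption{The other long pairs}\label{other}
$\begin{array}{lcl}
\toprule
&\text{multipliers}&\text{pairs}\\\midrule
\text{(A)}&Q&\tau^4h_1\gamma\to\tau^2ae,\quad\tau^4h_1^2\gamma\to\tau^2de,\quad\tau^4h_1\delta\to a^3,\quad\tau^4h_1^2\delta\to Pn^2\\\midrule
\text{(B)}&\tau^{8i}&\tau^4\to\tau^2h_2,\quad\tau^4h_2\to\tau^2h_2^2,\quad\tau^6h_2\to\tau^4h_2^2,\quad\tau^6h_2^2\to n,\\
&&\tau^2n\to h_2n,\quad\tau^4n\to\tau^2h_2n,\quad\tau^6n\to\tau^4g,\\
&&\tau^4h_2n\to\tau^3h_1g,\quad\tau^6h_2n\to\tau\gamma,\quad\tau^7h_1g\to n^2\\\midrule
\text{(C)}&g^p&\tau^2ng\to h_2ng\\
&\tau^{4i}g^p&\tau^2n^2\to ng,\quad\tau^6ng\to\tau^4g^2,\quad\tau^6g^2\to\tau\gamma g,\quad\tau^3\gamma g\to n^2g\\
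\bottomrule
\end{array}$
\end{table}

\begin{table}[H]\small
\caption{Survivors}\label{surv}
$\begin{array}{cc|l}
\toprule
\ell&\kappa\\\midrule
0&0&h_1,\ h_1^2,\ h_1^3,\ \dots\\
2&4&u,\ h_1u,\ h_1^2u,\ \dots\\
4&8&h_1g,\ h_1^2g,\ h_1^3g,\ \dots\\
6&20&\tau^6ag,\ \tau^6dg,\ \tau^2a^3,\ \tau^2Pn^2,\ \tau^2Pag,\ \tau^2Pdg,\ \tau^2Ph_1dg,\ \tau Ph_0^2eg,\\
&&\quad P^2ug,\ P^2h_1ug,\ P^2h_1^2ug,\ \dots\\\midrule
\multicolumn{2}{c|}{\text{others}}&\tau^{8i}\{1,h_2,h_2^2,g,\tau^5\gamma,\tau^4n^2\},\qquad g^{p+1}\{h_2,h_2^2,h_1^iu,h_1^ig\}\\
\bottomrule
\end{array}$
\end{table}

\subsection{\texorpdfstring{$d_1$}{d1}-differentials}

Since $\eta_R(\tau^{2^i})=\tau^{2^i}+(\rho\tau_0)^{2^i}$ and $\tau_0^2\equiv\tau\xi_1$ modulo $\rho$, we have
\[\tau\To{1}h_0,\qquad\tau^2\To{2}\tau h_1,\qquad\tau^4\To{4}\tau^2h_2.\]
The classes $\tau^8,h_1,h_2,u,g$ lie in $Z$ by Corollary \ref{cor}. So do $\tau h_2^2,c,a,d,n,e,\Delta^2$, because in each case the bidegree $[f+1,\kappa-1]$ contains no class of equal or larger stem.

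\begin{Prop}\label{d1}
Row 1 of Table \ref{short} describes $d_1$ completely. Table \ref{E2} is a basis of $(I\cap Z_2)/B_1$ over $\F[\Delta^2]$.
\end{Prop}

\begin{proof}
The target degrees of $d_1(P)$ and $d_1(\gamma)$ vanish. The only possible non-zero values on $\delta$ and $\delta'$ are $h_0ag$ and $h_0ng$. These are not killed by $h_0$, whereas $\delta$ and $\delta'$ are. So $d_1$ vanishes on every generator except $\tau$, and $d_1=h_0\,\partial/\partial\tau$. Now apply Theorem \ref{input}.
\end{proof}

\begin{table}[H]\small
\caption{A basis of $(I\cap Z_2)/B_1$. The stars are used in Lemma \ref{glocal}.}\label{E2}
$\begin{array}{ccllc}
\toprule
f\bmod4&&\text{classes}&\text{conditions}&\text{height}\\\midrule
0&&\tau^jP^pt^k&j\ge2;\ j\text{ even unless }k=5\text{ or }k\ge7&3k\\
&*&\tau^jP^p\{h_1c,h_1\delta\}&j\ge1&1,\ 17\\
&*&\tau^{2i}h_2n,\ h_2ng^{p+1}&&10,\ 22+12p\\\midrule
1&&\tau^j\gamma P^pt^k,\ \tau^{2i}a^3P^p&j\ge1&15+3k,\ 18\\
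&*&\tau^{2i}P^ph_2,\ h_2g^{p+1}&&1,\ 13+12p\\
&*&\tau^jP^ph_1,\ \tau^{2j}P^ph_1^2\delta&j\ge1&-1,\ 16\\
&*&\tau^jh_1P^pt^k&k\ge2;\ j\ge1;\ j\text{ even or }k=4p;\ j\le2\text{ if }k\ge6&3k-1\\\midrule
2&&\tau^ja^2P^pt^k&j\text{ even or }k\ge2&12+3k\\
&*&\tau^jP^p\{h_1^2,h_1\gamma\}&j\ge1&-2,\ 14\\
&*&\tau^jh_0^2P^pt^k&k\ge2;\ j\text{ odd or }k=4p+2;\ j\le1\text{ if }k\ge5&3k-4\\\midrule
3&&\tau^jaP^pt^k&j\text{ even, or }j\ge3\text{ and }k\ge5&6+3k\\
&*&\tau^{2j}P^p\{h_1^3,h_1^2\gamma\}&j\ge1&-3,\ 13\\
&*&\tau^jP^p\{c,\delta\}&j\ge1&2,\ 18\\
\bottomrule
\end{array}$
\end{table}

The $\Delta^2$-multiples of the classes in Table \ref{E2} have height at least $29$. They play no role in the degree arguments of the next subsection, which take place in height at most $27$.

\subsection{\texorpdfstring{$d_2$- and $d_3$}{d2- and d3}-differentials}

\begin{Prop}\label{d23}
Every pair in Table \ref{short} satisfies $x\To{r}y$.
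\end{Prop}

Row 1 is done. The other rows are covered by Lemmas \ref{seeds}, \ref{hlocal} and \ref{glocal}.

\begin{Lemma}\label{seeds}
$P\To{3}h_1^2c$, $\ \tau^3h_2^2\To{3}\tau c$ and $\tau^3h_1c\To{3}Ph_2$.
\end{Lemma}

\begin{proof}
The three targets lie in $Z$. Indeed, $h_1^2c$ is a product of elements of $Z$. The class $\tau c$ could only hit $h_1c$, by a $d_2$, but $h_1^2\cdot\tau c=0$ and $h_1^3c\notin B_1$. The class $Ph_2$ could only hit $h_1^3u$, which is not in $B$.

By Corollary \ref{cor} they lie in $B$; in the bidegree of $\tau c$, the quotient $Z/B$ is spanned by $u$. The classes that could hit them are, respectively,
\[\tau^4h_0^4,\ \tau h_1c,\ P;\qquad\tau^5h_0^2,\ \tau^5h_1^2,\ \tau^4h_0h_2,\ \tau^3h_2^2;\qquad\tau^6h_0^4,\ \tau^2P,\ \tau^3h_1c.\]
In each list, every class but the last lies in $B_2$, or already hits $\tau^4h_0^3$ or $\tau Ph_1$.
\end{proof}

Since $\tau^4\in Z_4$ and $h_1^2c\cdot I=0$, a relation $x\To{3}y$ with $x\in I$ may be multiplied by $Q$. This gives rows 6 and 7.

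\begin{Lemma}\label{derivation}
Let $z\in Z$ satisfy $Z_3[z^{-1}]=E[z^{-1}]$. Then $B_2$ maps to zero in $E[z^{-1}]$, and $d_3$ induces a derivation of $E[z^{-1}]$.
\end{Lemma}

\begin{proof}
Let $x\To{r}y$ with $r\le2$. Some $z^ix$ lies in $Z_3$, so $z^iy\in B_{r-1}$. The first claim follows by induction on $r$, and the second follows from the Leibniz rule.
\end{proof}

\begin{Lemma}\label{hlocal}
Rows 2--5, 8 and 14--16 hold.
\end{Lemma}

\begin{proof}
Lemma \ref{derivation} applies to $z=h_1$, because $P,c,u\in Z_3$. Thus $B_2\subset I$, and $d_3$ induces the derivation $D=h_1^2c\,\partial/\partial P$ of $\F[h_1^{\pm1},P,c,u]$. From $h_1^4\Delta=v^4+Pb^2$ we get
\[D(P)=h_1^3v,\qquad D(\Delta)=h_1^{-1}vb^2,\qquad D(P\Delta)=h_1^{-1}v^5.\]
The classes
\begin{equation}\label{Z3}
h_1\gamma,\quad\tau\gamma,\quad\delta,\quad\tau\delta,\quad\delta',\quad\tau h_0^2e,\quad\tau^3h_0^2e
\end{equation}
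lie in $Z_3$, since Table \ref{E2} has no class in the degree of their $d_2$. So $D$ gives the relations \eqref{seven} modulo $I$. They hold exactly, since Table \ref{E2} has no class in the degrees of their targets. Rows 8 and 14--16 are multiples of these relations.

Since $D(\gamma)=vb^2$ is not in $E/I$, we have $\gamma\notin Z_3$. The only possibility is $\gamma\To{2}\tau h_2^2g$. Row 4 consists of multiples of this relation, and so does row 5 for $k\ge7$, because $\tau^3eg=a\gamma$. In particular $g\cdot\tau^3de$ has a non-zero $d_2$. Hence so does $\tau^3de$, and the only possible value is $\tau^2h_1de$. This completes row 5.

Rows 2 and 3 are multiples of $\tau^2\To{2}\tau h_1$. All multipliers lie in $Z_3$ except when $z=\gamma$, and then the extra Leibniz term is a multiple of $\tau^3h_2^2g=0$.
\end{proof}

\begin{Lemma}\label{glocal}
Rows 9--13 hold.
\end{Lemma}

\begin{proof}
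Let $E'=E[(\tau^8g)^{-1}]$. In this ring $n$ is a unit because $n^4=\tau^4g^3$, and
\[\tau=\delta'/(ng),\qquad\gamma=\tau^3g^2/n.\]
All other generators of $E$ lie in $Z_3$, so Lemma \ref{derivation} gives a derivation $D'$ of $E'$. It kills $\tau^2,P,a,n,d,e,g$, and $D'(\tau)=e/n$ because $\delta'\To{3}eg$. Each source $x$ in rows 9--13 is $\tau$ times a Laurent monomial killed by $D'$. Therefore $D'(x)=ex/(\tau n)$. By Theorem \ref{input}, this is the image of the listed target.

Let $N$ be the kernel of $(I\cap Z_2)/B_1\to E'$. It contains $B_2/B_1$. It is spanned over $\F[\Delta^2]$ by the starred rows of Table \ref{E2}, with $\delta+\tau ag$ in place of $\delta$ in the last row. Indeed, $h_0,h_1,h_2,c$ and $\delta+\tau ag$ vanish in $E'$, whereas powers of $\tau^8g$ take the unstarred classes to distinct basis symbols.

A pair in rows 9--13 of height at least $30$ is $d$, $e$ or $g$ times another such pair. So assume that $\theta(x)\in\{15,18,21,24,27\}$.

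We first check that $x\in Z_3$. For the $Q$-multiples of $\tau^2\cdot\tau^3de$ and $\tau^4\cdot\gamma$, this follows from the Leibniz rule. For the other sources, $N$ vanishes in the degree of $d_2(x)$. In rows 10 and 11 the candidates would be $\tau^{2i+4}h_1P^pt^k$ and $\tau^{2i+3}h_0^2P^{p+1}t^{k+6}$, which are zero, and in the other rows the height does not occur.

Now $d_3(x)\in I$ because $D(x)=0$, so it differs from the listed target by an element of $N$. In the five heights at hand, $N$ contains only the classes $\tau^jP^p(\delta+\tau ag)$ with $j\ge1$. Only the $Q$-multiples of $\tau n^2$ and $\tau^3n^2$ are affected. For $\tau n^2$ the coweight excludes a correction. For $\tau^3n^2$ the value is $\tau\delta$ or $\tau^2ag$, and it remains to show that $\tau^2ag\notin B_3$.

The class $\tau^8u\in L$ reduces to zero in $E$. The only classes of larger stem in its bidegree are $\tau^6a$ and $\tau^5n\notin Z_2$. By Corollary \ref{cor}(2), $\tau^6a$ lifts to a non-torsion class of $\Ext$. Since $g$ acts injectively on $L$, so does $\tau^6ag$. The only class of larger stem in the bidegree of $\tau^6ag$ is $\tau^5ng$, which is not in $Z$ because $D'(\tau^5ng)\ne0$. By Corollary \ref{cor}(2) again, $\tau^6ag\notin B$. As $\tau^4B_3\subset B_3$, it follows that $\tau^2ag\notin B_3$.
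\end{proof}

\begin{Prop}\label{E4}
Tables \ref{short}--\ref{surv} list a basis of $E$. The short targets form a basis of $B_3$, and the long classes form a basis of $Z_4/B_3$.
\end{Prop}

\begin{proof}
We suppress powers of $\Delta^2$. Deleting the members of rows 2--13 from Table \ref{E2} leaves
\begin{align*}
&Q\cdot\tau^4\{1,h_1,h_1^2,h_1^3,c,h_1c,h_1de,h_1\gamma,h_1^2\gamma,h_1\delta,h_1^2\delta\},\qquad Q\cdot\{\tau^2h_2,\tau h_2^2,an,\tau^2ag,\tau^2dg\},\\
&\tau^{2i}P^p\{a,n,ad,ae,a^2,n^2,a^3,\tau h_0^2e,\tau h_0^2g\},\qquad\tau^{2i+2}P^p\{d,e,de,h_1d,h_1e,h_1g,Pg\},\\
&P^p\{\tau h_0h_2g,\tau h_0^2eg,\tau^2h_1dg\},\qquad\tau^{4i}\{h_2,\tau^4g,\tau^3h_1g,\tau\gamma\},\qquad\tau^{2i}\{h_2^2,h_2n\},\\
&g^{p+1}\{h_2,h_2^2,h_2n\},\qquad\tau^{2i}g^{p+1}\{n,n^2,\tau\gamma,\tau^4g\}.
\end{align*}
In $E/I$, the basis monomials with $\epsilon$ odd are the sources in rows 4, 15 and 16. Those with $\epsilon$ even, $q$ odd and $\beta\le1$ are the sources in row 14. Among the rest, replace a factor $Pb^2$ by $v^4$ when $q$ is odd. Then, in the monomials still free of $v$, replace one factor $P^2b^4$ by $v^8$ where possible. Both changes are triangular, since $v^4=Pb^2+h_1^4\Delta$. We obtain the monomials $h_1^iv^\alpha b^\beta P^{2q}$ of $E/I$ with $1\le\alpha\le8$, and those with $\alpha=0$ that are not divisible by $P^2b^4$. Deleting the targets in rows 14--16 leaves
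\begin{gather*}
P^{2q}h_1^i\{d,e,d^2,de\}\quad(i\le3),\qquad P^{2q}h_1^i\{c,cd,ce,cde\}\quad(i\le1),\\
P^{2q}h_1^ig^p\{1,u\}\quad(q=0\text{ or }p\le1).
\end{gather*}
Tables \ref{ladders}--\ref{surv} are a rearrangement of these two lists. This proves the first claim.

By Lemma \ref{basis} it remains to show that the long classes lie in $Z_4$. Consider
\[\tau^2a,\quad\tau^2n,\quad\tau^2d,\quad\tau^2e,\quad\tau h_0^2e,\quad\tau^3h_0^2e,\quad\tau\gamma,\quad\tau^4h_1\gamma,\quad\tau^4h_1\delta.\]
These nine classes lie in $Z_3$, by \eqref{Z3} and because $\tau h_1\{a,n,d,e\}\subset B_1$. Both $D$ and $D'$ kill them, so their $d_3$ lies in $N$, which vanishes in the relevant degrees. Hence they lie in $Z_4$. Multiplication by $P$ preserves $I\cap Z_4$. Up to this operation, every long class is a product of the nine classes, $\tau^4$, $P^2$ and known elements of $Z$. Here one uses
\begin{equation}\label{products}
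\tau h_2^2\cdot\{d,e,n\}=\{\tau h_0^2g,\tau h_0h_2g,\tau^2h_1g\},\qquad\tau^2h_2\cdot h_2n=\tau^3h_1g,
\end{equation}
as well as $\tau^2Pg=\tau^2d\cdot d$, $\ \tau^3\gamma g=\tau^2n\cdot n^2$ and $\tau^6g^2=\tau^2n\cdot\tau\gamma$.
\end{proof}

\subsection{Permanent cycles}

Let $G$ be the set of classes in Table \ref{gens}. The $31$ classes in its upper part are already known to lie in $Z$. The $23$ classes in its lower part are long classes, so they lie in $Z_4$.

\begin{table}[H]\small
\caption{The generators $G$ of $Z=\Ext/\rho$}\label{gens}
$\begin{array}{clcl}
\toprule
\multicolumn{4}{l}{\tau^8,\ h_1,\ h_2,\ \tau^2h_2,\ \tau h_2^2,\ c,\ u,\ a,\ d,\ n,\ e,\ g,\ \Delta^2,\ Ph_2,\ \tau^2an,\ \tau P\gamma,}\\
\multicolumn{4}{l}{\{1,\tau^4,P\}\cdot\{h_0,\tau^2h_0,\tau h_1,\tau c,\tau\delta\}}\\\midrule
\kappa=8&\tau^4P,\ P^2&\kappa=14&\{\tau^4,P\}\cdot\tau^3h_0^2e\\
\kappa=9&\tau^2e&\kappa=16&\{\tau^4,P\}\cdot\{a^2,ad\}\\
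\kappa=12&\tau^4g,\ \{\tau^4,P\}\cdot\{\tau^2a,\tau^2d,\tau h_0^2e\}&\kappa=17&\tau^5\gamma,\ \{\tau^4,P\}\cdot\tau^2Pn\\
\kappa=13&\tau\gamma&\kappa=18&\tau^4n^2\\
&&\kappa=20&\tau^2a^3,\ \tau^2Pn^2\\
\bottomrule
\end{array}$
\end{table}

\begin{Lemma}\label{factor}
Every target and every survivor is a product of members of $G$. For a long target, one of the factors can be chosen to be a long target.
\end{Lemma}

\begin{proof}
For the printed strings, the survivors outside the strings, and groups (B) and (C), this follows from \eqref{products} and $\tau^2e\cdot\{n,e\}=\{\tau^2ag,\tau^2dg\}$.

Let $\Lambda$ be the set of monomials in $\tau^8,\tau^4P,P^2$. For $z=a,d$, let $z^*$ denote either of the generators $\tau^6z$ and $\tau^2Pz$. In a first successor, the targets and survivors that are not $\Lambda$-multiples of printed targets or survivors are members of $G$ or are among
\[h_1d^*\ \ (\kappa=12),\qquad\tau h_2^2\cdot d^*\ \ (\kappa=15),\qquad aa^*,\,da^*,\,dd^*\ \ (\kappa=18),\qquad a^2a^*,\,a^2d^*\ \ (\kappa=24).\]
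Later successors consist of $\Lambda$-multiples of these strings.

Finally, all $Q$-multiples of the classes
\begin{gather*}
h_0,\ \ \tau^2h_0,\ \ \tau h_1,\ \ \tau c,\ \ \tau\gamma,\ \ \tau\delta,\ \ Ph_2,\ \ a^2,\ \ ad,\ \ \tau^2an,\ \ \tau^2ae,\ \ \tau^2de,\\
\tau^4g,\ \ ag,\ \ \tau^2ag,\ \ \tau^2dg,\ \ \tau^2eg,\ \ \tau h_2^2g
\end{gather*}
are products of members of $G$. Since $Q=\Lambda\cdot\{1,\tau^4,P\}$, only three multipliers have to be tried, and $Pgz=d^2z$ for $z\in I$. Every target in group (A) or in rows 1--13 is such a $Q$-multiple times a monomial in $h_0,h_1,\tau h_1,h_2,c,a,n,d,e,g$. In group (A), one factor is $a$, $d$, $e$ or $\tau^2e$. The targets in rows 14--16 are products by definition.
\end{proof}

\begin{Prop}\label{cycles}
All targets and survivors lie in $Z$, and the targets form a basis of $B$.
\end{Prop}

\begin{proof}
We start with two observations. First, the survivors are in bijection with a monomial basis of $L$, preserving bidegrees. The four families of strings correspond to $\tau^{8i}h_1^j\{h_1,u,h_1g,\tau^8ug\}$. The classes $\tau^5\gamma$, $\tau^4n^2$, $\Delta^2$ correspond to $\tau^8h_2g$, $\tau^8h_2^2g$, $\tau^8g^2$, and the others keep their names. Thus the number of targets satisfies the same recursion \eqref{count} as $\dim B$. By induction on $f$, the two agree in every bidegree.

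Second, $e$ and $n$ lie in $B$ by Corollary \ref{cor}(1). Apart from the permanent cycles $\tau^8h_1^3$ and $\tau^8h_1^2$, the only long classes in bidegrees $[3,8]$ and $[2,8]$ are $\tau^2a$ and $\tau^6h_2^2$. Together with the differential on $\tau^4$, this gives
\begin{equation}\label{orders}
\tau^2h_2\in B_4,\qquad e\in B_6,\qquad n\in B_{10}.
\end{equation}

We now induct on $\kappa$. By Lemma \ref{factor} and the first observation, it suffices to show that each $x\in G$ of coweight $\kappa$ lies in $Z$, and that it lies in $B$ if it is a long target.

Suppose that $x\notin Z$. By induction, $x$ hits a sum of long targets in bidegree $[f+1,\kappa-1]$. These have greater height than $x$, by \eqref{height}. Comparing the lower part of Table \ref{gens} with Tables \ref{ladders} and \ref{other} leaves only the following cases, each with a single long target $y$ in its degree.
\[\begin{array}{c|cccccccc|cc}
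x&\tau^4P&\tau^6d&\tau^7h_0^2e&\tau^3Ph_0^2e&\tau^4a^2&\tau^6Pn&\tau^6Pn&\tau^2P^2n&\tau^4a^2&\tau^4ad\\
y&h_1e&\tau^3h_1g&ae&h_1^3de&ng&\tau^2dg&h_2ng&h_1cde&\tau^2ae&\tau^2de\\
r&11&8&13&10&12&12&16&10&6&6
\end{array}\]
In the first eight cases, $y$ is a multiple in $Z$ of $\tau^2h_2$, $e$ or $n$, and \eqref{orders} gives $y\in B_{r-1}$. So $x$ does not hit $y$.

In the last two cases, put $x'=\tau^4h_1\gamma$ or $x'=\tau^4h_1^2\gamma$, respectively. If $x$ hits $y$, then $y\notin B_5$. Since $y$ is the only possible value of $d_4$ or $d_5$ on $x'$, we get $x'\in Z_6$, and so $\tau^8x'\in Z_6$. But $\tau^8x'$ is the only long class of height $13$ or $14$ in its bidegree. Hence no $d_4$ or $d_5$ hits the long class $\tau^8y$, and $\tau^8x$ hits it. This is impossible, because $\tau^8x$ equals $\tau^6a\cdot\tau^6a$ or $\tau^6a\cdot\tau^6d$, which lies in $Z$ by induction. Thus $x\in Z$.

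If $x\in G$ is a long target other than $\tau^4g$, then $L$ vanishes in its bidegree, so $x\in B$. In bidegree $[4,12]$ the quotient $Z/B$ is one-dimensional, so $\tau^6d$ or $\tau^4g$ lies in $B$. The only long class in bidegree $[3,13]$ is $\tau^6n$, whose height is too large for it to hit $\tau^6d$. Hence $\tau^4g\in B$.
\end{proof}

\subsection{\texorpdfstring{$d_r$-differentials for $r\ge4$}{Longer differentials}}

\begin{Prop}\label{long}
Every long pair $x\to y$ of length $r$ satisfies $x\To{r}y$.
\end{Prop}

\begin{proof}
Fix a bidegree. Let $x_1\to y_1,\ x_2\to y_2,\dots$ be the long pairs with source there that are not $\Delta^2$-multiples, ordered by the height of the source. We claim that
\begin{equation}\label{separated}
\theta(x_1)<\theta(y_1)\le\theta(x_2)<\theta(y_2)\le\dotsb.
\end{equation}
The eight source strings have distinct coweights modulo $8$, so at most one pair comes from a string. At most one comes from each of (A), (B) and (C). Now:
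\begin{itemize}
\item Sources in (C) have height at least $18$. Targets in (A) or in a string have height at most $18$.
\item Sources in (A) have height at least $13$ and coweight $0$ or $3$ modulo $4$. String sources in these coweights have targets of height at most $12$.
\item Sources in (B) have $f\le5$, so they do not meet (A) or (C). Only the multiples of $\tau^4h_2n$ and $\tau^7h_1g$ meet a string. They have height at least $10$, and the string target then has height at most $6$.
\end{itemize}
This proves \eqref{separated}. The long sources that are $\Delta^2$-multiples have height at least $29$.

We show by induction on $i$ that $x_i$ hits $y_i$ whenever $\theta(y_i)\le27$. By Propositions \ref{E4} and \ref{cycles}, $y_i$ lies in $B$ but not in $B_3$, and the long sources span $Z_4/Z$. So $y_i$ is hit by a sum of long sources of one height, smaller than $\theta(y_i)$. By \eqref{separated}, this sum is a single $x_j$ with $j\le i$. If $j<i$, then $x_j$ already hits $y_j$ by a shorter differential. Hence $j=i$.

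Every long pair with $\theta(y)>27$ is $\Delta^2$, $g$ or $n$ times another long pair, where we use $\tau^3\gamma g=\tau^2n^2\cdot n$. These three multipliers lie in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
By Propositions \ref{d23}, \ref{E4}, \ref{cycles} and \ref{long}, Lemma \ref{basis} applies with $R=\infty$. This proves (1). By \eqref{height}, long pairs take all the lengths $4,\dots,7$. The only further lengths come from the multiples of $\tau^6h_2n\To{8}\tau\gamma$, $\ \tau^6h_2^2\To{10}n$ and $\tau^7h_1g\To{10}n^2$ in (B).
\end{proof}

\begin{Rem}\label{compare}
The table in \cite[Section 5]{Em} records $d_r$ on indecomposables of $E_r$. Its entries for $\Delta c$ and $\Delta u$ follow from row 1, because $\delta,\delta'\in Z_2$. Every other entry is one of our pairs, after substituting $\tau^2\delta'=\tau^3ng$, $\ \tau^2\delta g=\tau^3ag^2$ and $ud^2=cde$.

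Conversely, those entries give all of our pairs by the Leibniz rule. Each short source of length $r$ is a product of listed sources of that length and an element of $Z_{r+1}$. Each long source is an element of $Z$ times a listed source of the same length, or times $\tau^4\cdot\tau^4h_1\gamma$ or $\tau^4\cdot\tau^4h_1\delta$. The less evident factorizations use $h_2^2\{a,n,d\}=\{\tau h_1e,\tau h_1g,h_0^2g\}$ and the relation $ca=\tau h_0^2g$ of \cite{Isa09}.
\end{Rem}

\subsection{Indecomposables on \texorpdfstring{$E_\infty$}{E-infinity}}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By part (1), the targets and survivors form a basis of $Z=\Ext/\rho$. So $G$ generates $Z$ by Lemma \ref{factor}. Each $\Ext^{[f,\kappa]}$ is a finitely generated graded $\F[\rho]$-module, so $\rho$ and lifts of $G$ generate $\Ext$. They generate $E_\infty$ for the same reason.

The members of $G$ have distinct degrees, so it remains to see that each $x\in G$ is indecomposable in $Z$. By the relations of $E$, the only monomials in the generators of $E$ whose expansion involves $x$ are $x$ itself and its rewritings by $h_0^2e=h_0h_2d$ and $Pn^2=a^2d$. Comparing exponents of $\tau$ and $P$ in Table \ref{gens} shows that none of these monomials is a product of two or more members of $G$. For example, $a$ and $d$ occur alone only with the coefficients $1$, $\tau^6$ and $\tau^2P$, which cannot produce $\tau^4ad$ or $Pad$.
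\end{proof}

\end{document}
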